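\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Closed string mirrors via one-sided restriction]{Closed string mirrors of symplectic cluster manifolds via one-sided restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groman and Varolgunes proved that the degree $0$ relative symplectic cohomology of a nodal Lagrangian torus fibration on a symplectic cluster four-manifold is the push-forward of the structure sheaf of a rigid analytic surface. We give a short proof of the whole theorem, including nodes of higher multiplicity, the volume form, and invariance under branch moves and nodal slides. Loops near a nodal fiber have an integer weight. By comparing generators, we show that restriction from a polygon around the node to one side of its boundary is an isomorphism in non-negative weights. Together with Liouville's theorem for Laurent series and a covering argument, this replaces the energy estimates for wall-crossing, the BV operator, and both Hartogs theorems of the original proof.
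\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\bF$ be an algebraically closed field of characteristic $0$. Let $\Lambda$ be the Novikov field over $\bF$ in the variable $T$, with valuation ring $\Lambda_{\geq0}$ and maximal ideal $\Lambda_{>0}$. An eigenray diagram $\cR$ determines a nodal integral affine plane $B_\cR$, a symplectic four-manifold $M_\cR$, and a Lagrangian torus fibration $\pi_\cR:M_\cR\to B_\cR$ with focus-focus singularities. Relative symplectic cohomology gives a presheaf of $\Lambda$-algebras
$$\cF_\cR(P):=SH^0_{M_\cR}(\pi_\cR^{-1}(P))\otimes_{\Lambda_{\geq0}}\Lambda$$
on the admissible polygons $P\subset B_\cR$. The definitions are recalled in Sections \ref{s-affine} and \ref{s-sh}.

A map from a rigid analytic space to $B_\cR$ is \emph{continuous} if it pulls back admissible polygons to admissible opens, and their finite covers to admissible covers. It is \emph{Stein} if, in addition, each point has a convex polygonal neighborhood all of whose admissible convex subpolygons have affinoid preimage. Our purpose is to give a simpler proof of the following result of Groman and Varolgunes.

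\begin{theorem}[{\cite[Theorem 1.1]{GV2}}]\label{thm-main}
For every eigenray diagram $\cR$ there are a rigid analytic space $\cY_\cR$ over $\Lambda$, a Stein continuous map $p_\cR:\cY_\cR\to B_\cR$, and a canonical isomorphism of sheaves of $\Lambda$-algebras $(p_\cR)_*\cO_{\cY_\cR}\simeq\cF_\cR$. They have the following properties.
\begin{enumerate}
\item Away from the nodes, $p_\cR$ is an affinoid torus fibration.
\item $\cY_\cR$ is smooth exactly when every node has multiplicity $1$, that is, when no fiber of $\pi_\cR$ has more than one critical point.
\item The smooth locus of $\cY_\cR$ carries a canonical volume form $\Omega_\cR$.
\item A branch move from $\cR_1$ to $\cR_2$ gives an isomorphism $\cY_{\cR_1}\simeq\cY_{\cR_2}$ respecting the fibrations and the volume forms.
\item A nodal slide from $\cR_1$ to $\cR_2$ during which no multiplicity changes gives an isomorphism $\cY_{\cR_1}\simeq\cY_{\cR_2}$ respecting the volume forms, though not the fibrations.
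\item $SH^0_{M_\cR}(M_\cR;\Lambda)$ is isomorphic to the $\Lambda$-algebra of entire functions on $\cY_\cR$.
\end{enumerate}
\end{theorem}

\subsection{Local computations}
Let $\pi_k:M_k\to B_k$ be the fibration with a single node of multiplicity $k\geq1$, and let $\cF_k$ be its presheaf. Let $Y_k$ be the analytification of the surface $\{xy=(1+z)^k,\ z\neq0\}$. In Section \ref{s-analytic} we define a map $p_k:Y_k\to B_k$, and we put $\cO_k:=(p_k)_*\cO_{Y_k}$. As in \cite{GV2}, the main point is the following.

\begin{theorem}\label{thm-local}
The presheaf $\cF_k$ is a sheaf, and $\cF_k\simeq\cO_k$ as sheaves of $\Lambda$-algebras.
\end{theorem}

Give $x,y,z$ the weights $1,-1,0$. Inverting $x$ in the coordinate ring creates no new element of weight $\geq0$, and inverting $y$ creates none of weight $\leq0$. Our proof rests on the symplectic counterpart of this fact, in which the weight is the class of an orbit in $H_1(M_k;\bZ)=\bZ$. Let $P$ be a convex polygon around the node, drawn with the eigenline horizontal. We prove in Proposition \ref{prop-one-sided} that
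\begin{center}
\emph{restriction from $P$ to its left side is an isomorphism in weights $\geq0$,\\ and restriction to its right side is an isomorphism in weights $\leq0$.}
\end{center}
The reason is that a Hamiltonian which increases from left to right has no orbits of weight $\geq0$ except the focus-focus points, and these have degree $2$.

Each side of $P$ lies in a torus chart, so this statement computes $\cF_k(P)$ outright. It also shows that the coordinates of one chart extend to the other. The transition map is then forced to be given by a polynomial of degree $k$, which settles the case $k=1$. The general case follows because $M_k$ is a $k$-fold cover of $M_1$.

\subsection{The construction}
The space $\cY_\cR$ is glued from the affinoids $\Sp\cF_\cR(P)$. We never need to know how the locality isomorphisms of different embeddings are related, because two charts whose overlap is connected and has convex hull $\bR^2$ can only differ by rescaling the coordinates (Lemma \ref{lem-rigid}). This rigidity also gives the volume form and its uniqueness.

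\subsection{Relationship with other work}
\subsubsection{The original proof}
We keep from \cite{GV2} the reduction to local models and the use of Viterbo's theorem for the regular fibers. The map $p_k$ is taken from there and from Kontsevich and Soibelman \cite[Section 8]{KS}. We rely on the same earlier results as \cite{GV2}: Viterbo's theorem, the Mayer--Vietoris sequence \cite{Va}, and the embedding and locality theorems of \cite{GV1}. No statement of \cite{GV2} is assumed.

The nodal computation in \cite{GV2} has five further ingredients:
\begin{itemize}
\item an energy estimate showing that wall-crossing is the identity to leading order;
\item the compatibility of wall-crossing with the BV operator;
\item an analysis of continuation trajectories showing that one coordinate extends over the node;
\item a Hartogs theorem in Floer theory;
\item a Hartogs theorem in rigid geometry.
\end{itemize}
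Proposition \ref{prop-one-sided} strengthens the third and makes the others unnecessary. Its proof compares two acceleration data which agree on a region, modulo $\Lambda_{>0}$. That device is used in \cite{Va} and in \cite[Section 9]{GV2}. What is new is the choice of the pair of sets and the splitting by weight.

\subsubsection{Other computations}
Pascaleff \cite{Pa} computed a basis of $SH^0$ for affine log Calabi--Yau surfaces and treated the complement of a conic in detail. Groman \cite{Gr4} recently obtained a reconstruction theorem for a much larger class of fibrations on four-manifolds, including closed ones, and in all degrees. His proof uses neck stretching, the deformation theory of \cite{Gr3}, and the local Floer cohomology of \cite{Gr2}, and it does not prescribe local models. Our argument needs none of these tools, but it is specific to cluster manifolds.

Proposition \ref{prop-one-sided} is suggested by the description of symplectic homology under handle attachment in \cite{BEE}, since the orbits created by the relevant handles all have weights of one sign. Summing over lifts to a cover is a familiar technique in mirror symmetry; see \cite{HJL} for symplectic cohomology. The invariance of the constant term of a $2$-form, used in Lemma \ref{lem-form}, goes back to \cite{KS}.

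\subsection{Outline}
Section \ref{s-affine} fixes the affine and symplectic geometry, Section \ref{s-analytic} treats the analytic local models, and Section \ref{s-sh} recalls the Floer theory that we use. Section \ref{s-regular} deals with regular fibers. Section \ref{s-nodal1} proves the one-sided restriction property, and Section \ref{s-nodal2} deduces Theorem \ref{thm-local}. Theorem \ref{thm-main} is proved in Section \ref{s-mirror}.

\section{Integral affine preliminaries}\label{s-affine}

\subsection{Local models}
Put $B_0=\bR^2$. For $k\geq1$ we use the description
$$B_k=\{(a,b,u)\in\bR^3\mid a+b=k\min(0,u)\}.$$
The origin is the \emph{node}, and $\{u=0\}$ is the \emph{eigenline}. The integral affine structure has two charts:
$$(a,u)\text{ on }B^+:=B_k\setminus\{u=0,\ a\geq0\},\qquad (b,u)\text{ on }B^-:=B_k\setminus\{u=0,\ b\geq0\}.$$
We call the level sets of $u$ horizontal, and we think of $a$ as increasing to the right.

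A \emph{nodal polygon} is a compact subset of $B_k$ defined by finitely many inequalities of the form
\begin{equation}\label{eq-half}
ma+nu\geq-c\quad\text{or}\quad mb+nu\geq-c,\qquad m\in\bZ_{\geq0},\ n\in\bZ,\ c>0.
\end{equation}
These inequalities describe all the rational half-spaces containing the node, because a complete geodesic meets the eigenline at most once and so lies in one of the charts.

Since $b$ is a concave function of $(a,u)$, a nodal polygon $P$ is convex in the $(a,u)$-plane. Let $L^+$ be the set of left endpoints of its horizontal slices, and $L^-$ the set of right endpoints. Then $L^\pm$ is a connected union of rational segments in $B^\pm$, and
\begin{equation}\label{eq-join}
\text{each point of $P\cap B^\pm$ is joined to $L^\pm$ by a horizontal segment in $P\cap B^\pm$.}
\end{equation}

An \emph{admissible convex polygon} in a nodal integral affine surface is a subset which, together with a neighborhood, is isomorphic either to a nodal polygon or to a compact convex polygon in $\bR^2$ with rational slopes. Segments and points are allowed. In $B_k$, an admissible convex polygon avoiding the node meets the eigenline in a connected set, so it lies in $B^+$ or in $B^-$.

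An \emph{admissible polygon} is a finite union of admissible convex polygons. This is a local condition on a compact set. Admissible polygons are closed under finite intersections and can be cut into arbitrarily small convex pieces. Sheaves are always taken on the admissible polygons, with respect to finite covers. A section over any other subset means a compatible family of sections over the admissible polygons in it.

\subsection{Eigenray diagrams and their fibrations}
An \emph{eigenray diagram} $\cR$ consists of finitely many disjoint rays of rational slope in $\bR^2$, each with finitely many nodes of positive integer multiplicity, one of which is its endpoint. The \emph{cut} of a node is the subray starting there. The space $B_\cR$ is the oriented plane $\bR^2$ with its affine structure sheared across each cut, so that a node of multiplicity $k$ is modeled on $B_k$.

A \emph{branch move} reverses a cut and leaves the oriented nodal affine surface unchanged. A \emph{nodal slide} moves a node along its line. In Theorem \ref{thm-main}(5), the segment swept out contains no other node.

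We refer to \cite[Section 7]{GV1} for the fibration $\pi_\cR:M_\cR\to B_\cR$. Its fiber over a node of multiplicity $k$ is a cycle of $k$ spheres meeting at $k$ focus-focus points. The construction involves a choice of model near each such fiber, and we allow any choice. We grade $M_\cR$ so that the regular fibers have Maslov class zero. Every $M_\cR$ is geometrically of finite type \cite[Proposition 7.17]{GV1}. The manifolds $M_k$, including $M_0=T^*T^2$, are finite type Liouville manifolds \cite[Remark 1.10]{GV1}.

\begin{theorem}\label{thm-geom}\leavevmode
\begin{enumerate}
\item[(a)] \cite[Theorems 1.8 and 7.33]{GV1} Let $\cR'$ be obtained from $\cR$ by deleting some nodes with their cuts, where no deleted cut contains a remaining node. For every small $\epsilon>0$ there is a symplectic embedding $M_{\cR'}\to M_\cR$ which is an isomorphism of fibrations outside the closed $\epsilon$-neighborhood of the deleted cuts.
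\item[(b)] \cite{Sy}, \cite[Proposition 7.8]{GV1} Consider two nodal fibrations whose bases are both $B_\cR$, or are related by a nodal slide along a segment. For every neighborhood $N$ of the nodes and the segment, there is a symplectomorphism of the total spaces which is an isomorphism of fibrations outside $N$.
\end{enumerate}
\end{theorem}

We identify the first homology of a regular fiber with the lattice of integral covectors. The sign is chosen so that a $1$-periodic orbit of $h\circ\pi$ over $q$ has class $-dh_q$. In $M_k$, $k\geq1$, the vanishing cycle is $du$, and both the fundamental group and $H_1(M_k;\bZ)$ are $\bZ$. We call the class of a loop its \emph{weight}. A loop of class $\alpha$ in a regular fiber has weight $\alpha(\partial_a)$, where $\partial_a$ is the horizontal vector field with $da(\partial_a)=1$.

\section{The non-archimedean local models}\label{s-analytic}

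\subsection{The torus}
Let $\trop:(\Lambda^*)^2\to\bR^2$ be the valuation map. We write Laurent series in the coordinates $\xi,\eta$ as $f=\sum c_\alpha\zeta^\alpha$, where $\alpha\in\bZ^2$ is viewed as a linear function on $\bR^2$. For compact $Q\subset\bR^2$ put
$$\val_Qf=\inf_\alpha\big(\val c_\alpha+\min_Q\alpha\big).$$
If $Q$ is an admissible convex polygon, then $\trop^{-1}(Q)$ is affinoid. Its algebra consists of the series with $\val c_\alpha+\min_Q\alpha\to\infty$, and $\val_Q$ is its spectral valuation \cite[Section 3]{EKL}. For a point $q$, the valuation $\val_q$ is multiplicative.

Let $\cO_0=\trop_*\cO$. Its restriction maps are inclusions of spaces of series. Hence a section over a connected admissible polygon, or a connected open set, is a single Laurent series. We also recall that homomorphisms of affinoid algebras are continuous and do not decrease spectral valuations \cite[Section 3.1]{Bo}.

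\begin{definition}
An open set $U\subset\bR^2$ is \emph{wide} if it is connected and its convex hull is $\bR^2$. A \emph{chart} of a sheaf of algebras over an open subset of the regular locus is an integral affine embedding of that subset in $\bR^2$, together with an isomorphism of the sheaf with $\cO_0$ there. The chart is \emph{wide} if its image is wide.
\end{definition}

\begin{lemma}\label{lem-rigid}
Let $U\subset\bR^2$ be connected and open.
\begin{enumerate}
\item[(a)] Let $f\in\cO_0(U)$ satisfy $\val_qf=0$ for all $q$ in a non-empty open set $V\subset U$. Then $f=c(1+g)$, where $\val c=0$ and $\val_qg>0$ on the convex hull of $V$. If this hull is $\bR^2$, then $f$ is constant.
\item[(b)] An automorphism of $\cO_0|_U$ has the form $\xi\mapsto c_1\xi(1+g_1)$, $\eta\mapsto c_2\eta(1+g_2)$, where $\val c_i=0$ and $\val_qg_i>0$ on $U$. If $U$ is wide, then $g_1=g_2=0$.
\end{enumerate}
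\end{lemma}
\begin{proof}
For a non-constant term of $f$, the function $q\mapsto\val c_\alpha+\alpha(q)$ is affine, non-constant, and non-negative on the open set $V$. It is therefore positive on $V$ and on its convex hull, which is impossible if the hull is $\bR^2$. The valuation $0$ must thus be attained by the constant term. This proves (a).

An automorphism $\sigma$ preserves each $\val_q$, so (a) applies to $\sigma(\xi)/\xi$ and $\sigma(\eta)/\eta$. By continuity, $\sigma$ is determined by $\sigma(\xi)$ and $\sigma(\eta)$.
\end{proof}

In the wide case we call such an automorphism a \emph{rescaling}. Put $\Omega_0=d\log\xi\wedge d\log\eta$.

\begin{lemma}\label{lem-form}
An automorphism of $\cO_0|_U$ takes $\Omega_0$ to $\varphi\,\Omega_0$, where $\varphi$ has constant term $1$ and $\val_q\varphi=0$ on $U$.
\end{lemma}
\begin{proof}
Since $\bF$ has characteristic $0$, the series $G_i=\log(1+g_i)$ converge and have positive valuation on $U$. With $D_1=\xi\partial_\xi$ and $D_2=\eta\partial_\eta$,
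$$\varphi-1=D_1G_1+D_2G_2+D_1(G_1D_2G_2)-D_2(G_1D_1G_2).$$
The right side has positive valuation and no constant term.
\end{proof}

\subsection{The surface $Y_k$}
The surface $Y_k$ is normal. It is smooth for $k=1$, and for $k>1$ its only singular point is $(0,0,-1)$. The formulas
$$\Omega_k=\frac{dx\wedge dz}{xz}=\frac{dz\wedge dy}{zy}=\frac{dx\wedge dy}{kz(1+z)^{k-1}}$$
define a volume form on its smooth locus.

Define $p_k:Y_k\to B_k$ by $u=\val z$ and
$$\begin{cases}a=\val x,\quad b=\val y&\text{if }u\neq0,\\ a=-b=\min(0,\val x)-\min(0,\val y)&\text{if }u=0.\end{cases}$$
When $u=0$ we have $\val x+\val y\geq0$, so at most one of the two minima is non-zero. It follows that $(x,z)$ identifies $p_k$ with $\trop$ over $B^+$, and $(y,z)$ does so over $B^-$.

It also follows that the preimages of the half-spaces \eqref{eq-half} are
\begin{equation}\label{eq-weier}
\{\val(x^mz^n)\geq-c\}\quad\text{and}\quad\{\val(y^mz^n)\geq-c\}.
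\end{equation}
So for a nodal polygon $P$, the set $p_k^{-1}(P)$ is a Weierstrass domain in one of the affinoids $\{|x|,|y|,|z^{\pm1}|\leq r\}$ which exhaust $Y_k$. Every admissible convex polygon therefore has affinoid preimage. Finite unions and finite covers of affinoid opens in a separated space are admissible, so $p_k$ is Stein continuous.

Give $x,y,z$ the weights $1,-1,0$. A subscript such as $\geq0$ indicates the series involving only those weights.

\begin{proposition}\label{prop-B}
For a nodal polygon $P$ we have $\cO_k(P)=\cO_k(P)_{\geq0}\oplus\cO_k(P)_{<0}$, and restriction gives isomorphisms
$$\cO_k(P)_{\geq0}\simeq\cO_k(L^+)_{\geq0},\qquad\cO_k(P)_{<0}\simeq\cO_k(L^-)_{<0}.$$
\end{proposition}
\begin{proof}
Since $p_k^{-1}(P)$ is a reduced Weierstrass domain, $\cO_k(P)$ is the completion of the coordinate ring for the spectral valuation $\nu$ of $p_k^{-1}(P)$ \cite[6.2.4, Theorem 1]{BGR}. The coordinate ring has a basis consisting of the $x^mz^n$ with $m\geq0$ and the $y^mz^n$ with $m>0$. Write a polynomial accordingly as $f=f_{\geq0}+f_{<0}$. It suffices to show that
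$$\nu(f)=\min(\val_{L^+}f_{\geq0},\ \val_{L^-}f_{<0}).$$

By \eqref{eq-weier}, $\nu(x^mz^n)\geq\min_P(ma+nu)=\min_{L^+}(ma+nu)$ for $m\geq0$, and likewise for $y^mz^n$. This gives the inequality $\geq$. Over $L^+$, the expansion of $f_{<0}$ involves only negative powers of $x$, so $\nu(f)\leq\val_{L^+}f\leq\val_{L^+}f_{\geq0}$. The same argument over $L^-$ finishes the proof.
\end{proof}

\section{Relative symplectic cohomology}\label{s-sh}

\subsection{Definition}
Let $K$ be a compact subset of a graded, geometrically bounded symplectic manifold $M$. An \emph{acceleration datum} for $K$ is an increasing sequence of non-degenerate dissipative Hamiltonians $H_i$, negative on $K$, which tends to $0$ on $K$ and to $\infty$ elsewhere. It comes with almost complex structures and monotone homotopies. Floer solutions are weighted by $T$ raised to their topological energy, and $SH^*_M(K)$ is the cohomology of the $T$-adically completed telescope of
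$$CF^*(H_1;\Lambda_{\geq0})\to CF^*(H_2;\Lambda_{\geq0})\to\cdots.$$
It is independent of choices and invariant under graded symplectomorphisms. Restriction maps are induced by monotone continuation \cite{Va,Gr1}. After inverting $T$, the pair-of-pants product makes it a presheaf of unital algebras \cite{TV,AGV}. By definition, $SH^*_M(M;\Lambda)$ is the inverse limit over a compact exhaustion.

All the Floer complexes that we examine directly are on Liouville manifolds. There we use Hamiltonians which are linear at infinity. These are dissipative and have finitely many $1$-periodic orbits.

Floer cylinders preserve the homology classes of orbits, and the product adds them. So for any set $S$ of classes there is a natural splitting of $SH^*_M(K)$ into a summand $SH^*_M(K)_S$ and the summand of the complementary set.

\subsection{Mayer--Vietoris and locality}
For a fibration $\pi_\cR$ we abbreviate $SH^*_{M_\cR}(\pi_\cR^{-1}(P))$ to $SH^*(P)$. Functions pulled back from the base Poisson commute, so by \cite[Theorem 1.3.4]{Va} there is an exact sequence
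$$\cdots\to SH^j(P\cup Q)\to SH^j(P)\oplus SH^j(Q)\to SH^j(P\cap Q)\to\cdots.$$
The reference treats closed manifolds. As observed in \cite{GV2}, its proof applies unchanged here, since the Hamiltonians for the four sets can be given a common dissipative extension outside a compact set.

\begin{definition}
A polygon $P$ is \emph{tame} if $SH^j(P)=0$ for $j<0$ and $SH^0(P)$ has no $T$-torsion. An open set is \emph{tame} if every admissible polygon in it is tame.
\end{definition}

\begin{lemma}\label{lem-tame}
If $P$, $Q$ and $P\cap Q$ are tame, so is $P\cup Q$. A union of tame open sets is tame, and $\cF_\cR$ is a sheaf over any tame open set.
\end{lemma}
\begin{proof}
The exact sequence gives the vanishing for $P\cup Q$. It also identifies $SH^0(P\cup Q)$ with the kernel of $SH^0(P)\oplus SH^0(Q)\to SH^0(P\cap Q)$. This proves the first claim and the sheaf axiom for two sets, and the axiom for finite covers follows by induction.

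A polygon in a union of tame open sets can be written as $P_1\cup\dots\cup P_r$, with each $P_i$ in one of them. Then $(P_1\cup\dots\cup P_{r-1})\cap P_r$ is tame, and we use induction on $r$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.1 and Section 6]{GV1}}]\label{thm-loc}
Let $\iota:X\to M$ be a graded symplectic embedding of codimension $0$, with $X$ geometrically of finite type and $M$ geometrically bounded. If the $T$-torsion of $SH^j_X(K)$ is bounded, there is an isomorphism $SH^j_X(K)\simeq SH^j_M(\iota(K))$. These isomorphisms respect restriction maps and products.
\end{theorem}

The isomorphisms are constructed by identifying orbits in $X$ with their images in $M$, so they also respect the splittings by subsets of $H_1(M;\bZ)$. Combining the theorem with Theorem \ref{thm-geom}(a) gives the following.

\begin{corollary}\label{cor-loc}
Let $\cR'$ and $\cR$ be as in Theorem \ref{thm-geom}(a), and let $V$ be the complement of the closed $\epsilon$-neighborhood of the deleted cuts. If $B_{\cR'}$ is tame, then $V\subset B_\cR$ is tame and $\cF_\cR|_V\simeq\cF_{\cR'}|_V$.
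\end{corollary}

\section{The local model for regular fibers}\label{s-regular}

By Viterbo's theorem \cite{Ab}, the usual symplectic cohomology $SH^*(M_0;\bF)$ is the ring $\bF[\bZ^2]\otimes H^*(T^2;\bF)$, where $\zeta^\alpha$ lies in the class $\alpha\in H_1(M_0;\bZ)$.

\begin{proposition}\label{prop-torus}
$B_0$ is tame and $\cF_0\simeq\cO_0$. Under this isomorphism, the summand of a set $S$ of classes consists of the series with exponents in $S$.
\end{proposition}
\begin{proof}
Let $Q$ be an admissible convex polygon. Choose smooth functions $h_1<h_2<\cdots$, negative on $Q$, tending to $0$ on $Q$ and to $\infty$ elsewhere. We require $h_i$ to have positive definite Hessian on an open disc and to equal $\lambda_i|q|+\mathrm{const}$ outside it, where the $\lambda_i$ increase to $\infty$ and are not lengths of lattice vectors. To get such a function, start with a strictly convex approximation of the limit, take a smoothed maximum with a radial quadratic, and make the radial profile linear far out.

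The Hamiltonian $h_i\circ\pi_0$ has one Morse--Bott torus of orbits in each class $\alpha$ with $|\alpha|<\lambda_i$, and no other orbits. This torus lies over the point $q$ where $dh_i=-\alpha$. Its action is $h_i(q)+\alpha(q)=\min(h_i+\alpha)$, which increases strictly to $\min_Q\alpha$ as $i\to\infty$. Perturb by small perfect Morse functions on these tori, as in \cite{CFHW}. We get an acceleration datum $(H_i)$ with four generators in each such class, whose actions tend to $\min_Q\alpha$ from below.

Every Reeb orbit in the class $\alpha$ has period $|\alpha|$. So $HF^*(H_i;\bF)_\alpha\to SH^*(M_0;\bF)_\alpha$ is an isomorphism when $\lambda_i>|\alpha|$. The target has dimension four. Hence the Floer differential vanishes and the generators have degrees $0,1,1,2$.

By exactness, the energy of a Floer solution is the action $A$ of its output minus the actions of its inputs. Therefore the embeddings
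$$CF^0(H_i;\Lambda_{\geq0})\to SH^0(M_0;\bF)\otimes\Lambda=\Lambda[\bZ^2],\qquad\gamma\mapsto T^{-A(\gamma)}[\gamma],$$
respect all continuation maps and products. The union of their images is $\{f\mid\val_Qf>0\}$.

The completed telescope is quasi-isomorphic to the completed direct limit \cite[Lemma 2.3.7]{Va}, whose differential vanishes here. Thus $Q$ is tame and
$$SH^0(Q)\simeq\{f\in\cO_0(Q)\mid\val_Qf>0\},$$
compatibly with products, classes and restriction. Convex polygons in $\bR^2$ are closed under intersection, so Lemma \ref{lem-tame} and induction show that their finite unions are tame. Now $\cF_0$ and $\cO_0$ are sheaves which agree on convex polygons.
\end{proof}

\section{The local model for nodal fibers I: one-sided restriction}\label{s-nodal1}

Fix $k\geq1$ and write $\pi=\pi_k$.

\subsection{Two charts}
\begin{lemma}\label{lem-charts}
The sets $B^\pm$ are tame. The sheaf $\cF_k$ has a chart over $B^+$ with affine coordinates $(a,u)$, and a chart over $B^-$ with affine coordinates $(b,u)$. Their coordinate functions $\xi_\pm$ and $\eta_\pm$ have weights $\pm1$ and $0$, and the splittings by weight are those of Laurent series.
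\end{lemma}
\begin{proof}
Present $B_k$ by the diagram whose cut is the complement of $B^\pm$. Corollary \ref{cor-loc} and Proposition \ref{prop-torus} give tameness, and a chart with the stated weights, on the complement $U_\epsilon$ of the closed $\epsilon$-neighborhood of the cut. Each $U_\epsilon$ is wide. By Lemma \ref{lem-rigid}, the charts for $\epsilon=1/j$ and $\epsilon=1/(j+1)$ differ by a rescaling. After rescaling them inductively, they patch to a chart on $B^\pm$.
\end{proof}

\subsection{Restriction to one side}
\begin{proposition}\label{prop-one-sided}
Let $P$ be a nodal polygon. For $j\leq0$, the restriction maps
$$SH^j(P)_{\geq0}\to SH^j(L^+)_{\geq0},\qquad SH^j(P)_{\leq0}\to SH^j(L^-)_{\leq0}$$
are isomorphisms of $\Lambda_{\geq0}$-modules.
\end{proposition}

We need some standard facts about focus-focus fibers \cite{VN,Zu}. The function $u$ is smooth with $du\neq0$, even at the node, and $u\circ\pi$ generates a circle action. The singular fiber consists of the $k$ critical points and $k$ cylindrical orbits of the fiberwise action of $T_0^*B_k$, each with stabilizer $\bZ\,du$.

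Choose a nowhere vanishing smooth horizontal vector field on $B_k$ which is a positive multiple of $\partial_a$ away from the node and equals $\partial_a$ outside a compact set. Flowing from the line $\{a=-1\}$ gives global smooth coordinates $(w,u)$ on $B_k$, in which this field is $\partial_w$.

\begin{lemma}\label{lem-orbits}
Let $h:B_k\to\bR$ be smooth, with $\partial_wh>0$ at $q$. A $1$-periodic orbit of $h\circ\pi$ over $q$ either has negative weight or is the constant orbit at a focus-focus point. In the second case it is non-degenerate of degree $2$.
\end{lemma}
\begin{proof}
In a regular fiber the weight is $-dh_q(\partial_a)<0$. If $q$ is the node, then $dh_q$ is not a multiple of $du$, so there are no periodic orbits in the cylinders.

At a critical point, the Hessian of $h\circ\pi$ is $c_1q_1+c_2q_2$ in the focus-focus normal form, where $q_2$ generates the circle action and $c_1\neq0$. The linearized flow has eigenvalues $e^{(\pm c_1\pm ic_2)t}$, which avoid the unit circle for all $t>0$. So the orbit is non-degenerate, and its degree does not change when $h$ is scaled down. The degree is therefore the Morse index, which is $2$.
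\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-one-sided}]
We treat $L^+$. For $L^-$, replace $w$ by $-w$.

\emph{Step 1: two acceleration data.} Write
$$P=\{u\in I,\ \ell(u)\leq w\leq r(u)\},$$
where $I$ is a compact interval and $\ell,r$ are bounded continuous functions on $\bR$. Choose $C$ with $I\subset(-C,C)$ and $|\ell|,|r|<C$, and put
$$O=\{|u|<C,\ \ell(u)<w<C\}.$$
Then $P\setminus O=L^+$.

Choose smooth functions $d_1,d_2,d_3\geq0$ on $B_k$ whose zero sets are $\{w\geq\ell(u)\}$, $\{u\in I\}$ and $\{w\leq r(u)\}$, with $d_2$ depending only on $u$. The function
$$d=d_1+d_2+\int_{-\infty}^wd_3(w',u)\,dw'$$
is non-negative, vanishes exactly on $P$, and satisfies $\partial_wd\geq0$ on $\overline O$. Put
$$h_i=i\,d+(\arctan w-2)/i.$$
These functions increase strictly with $i$, are negative on $P$, and tend to $0$ on $P$ and to $\infty$ elsewhere. Moreover, $\partial_wh_i>0$ on $\overline O$. Using a fixed compactly supported cut-off function, interpolate between $h_i\circ\pi$ and the Hamiltonians of any acceleration datum for $\pi^{-1}(P)$. This gives Hamiltonians $H_i$ with the same monotonicity and limit, equal to $h_i\circ\pi$ near $\pi^{-1}(\overline O)$.

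Let $\rho\geq0$ be a smooth function which is positive exactly on $O$, and let $\sigma_t$ be the flow of $\rho\,\partial_w$. Define $H_i'$ to be $h_i\circ\sigma_i\circ\pi$ over $O$ and $H_i$ elsewhere. Since $\sigma_t$ moves points to the right and $h_i$ increases in that direction,
$$H_i\leq H_i'<H_{i+1}',\qquad\partial_w(h_i\circ\sigma_i)>0\ \text{ on }\overline O.$$
For $q\in O$ there is a $t$ with $\sigma_t(q)\notin P$, and then $h_i(\sigma_i(q))\geq h_i(\sigma_t(q))\to\infty$ for $i\geq t$. Hence $H_i'$ tends to $0$ over $L^+$ and to $\infty$ elsewhere.

Add the same small, generic, compactly supported, time-dependent function to $H_i$ and $H_i'$. We obtain acceleration data for $\pi^{-1}(P)$ and $\pi^{-1}(L^+)$ which differ only over $O$.

\emph{Step 2: the generators agree.} Before the perturbation, an orbit of either Hamiltonian that meets $\pi^{-1}(\overline O)$ stays in one fiber. If its weight is $\geq0$, Lemma \ref{lem-orbits} shows that it is one of $k$ non-degenerate orbits of degree $2$. By Arzel\`a--Ascoli and the implicit function theorem, this conclusion survives a sufficiently small perturbation. So the complexes
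$$C_i=CF^*(H_i;\Lambda_{\geq0})_{\geq0},\qquad C_i'=CF^*(H_i';\Lambda_{\geq0})_{\geq0}$$
have the same finitely many generators in each degree $\leq1$, and all of these avoid $\pi^{-1}(\overline O)$.

Take the monotone homotopy from $H_i$ to $H_i'$ to be constant outside $\pi^{-1}(O)$. Regularity can be achieved by perturbing the almost complex structure and perturbing the homotopy over $O$. Indeed, the only solutions these perturbations do not reach are constant cylinders at orbits outside $\pi^{-1}(O)$, and those are regular.

A solution of topological energy zero is a constant cylinder. Hence, in degrees $\leq1$, the continuation map $\kappa_i:C_i\to C_i'$ is the identity modulo $\Lambda_{>0}$. Its determinant is then a unit, so $\kappa_i$ is an isomorphism in degrees $\leq1$.

\emph{Step 3: passing to the limit.} It follows that $H^j(C_i/TC_i)\to H^j(C_i'/TC_i')$ is bijective for $j\leq0$ and injective for $j=1$. The same holds in the direct limit over $i$. Let $D$ be the cone of the map between the completed telescopes of $(C_i)$ and $(C_i')$. We have shown that $H^j(D/TD)=0$ for $j\leq0$.

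The complex $D$ is complete and has no $T$-torsion. A cocycle $e_0$ of degree $j\leq0$ can therefore be written as $e_0=\delta f_0+Te_1$, where $\delta$ is the differential and $e_1$ is again a cocycle. Iterating gives $e_0=\delta(\sum T^nf_n)$. So $H^j(D)=0$ for $j\leq0$, which proves the proposition.
\end{proof}

\begin{corollary}\label{cor-tame}
$B_k$ is tame, and so $\cF_k$ is a sheaf.
\end{corollary}
\begin{proof}
The set $B^+\cup B^-$ is tame by Lemmas \ref{lem-charts} and \ref{lem-tame}. Nodal polygons are tame by the proposition. They are closed under intersection, so their finite unions are tame. Any admissible polygon is the union of such a set, possibly empty, and a polygon in $B^+\cup B^-$. Lemma \ref{lem-tame} applies once more.
\end{proof}

\section{The local model for nodal fibers II: the transition map}\label{s-nodal2}

By \eqref{eq-join}, a section of $\cF_k$ or $\cO_k$ over $P\cap B^\pm$ is a single Laurent series, which can be read off on $L^\pm$. We use this throughout the section.

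\subsection{The transition map is polynomial}
\begin{proposition}\label{prop-poly}
After rescaling $\eta_-$, the two charts of $\cF_k$ are related over $B^+\cap B^-$ by
$$\eta_+=\eta_-=:\eta,\qquad\xi_+\xi_-=c_0+c_1\eta+\dots+c_k\eta^k,$$
where $\val c_0=\val c_k=0$.
\end{proposition}
\begin{proof}
Let $P$ be a nodal polygon. By Proposition \ref{prop-one-sided}, there are elements of $\cF_k(P)$ of weights $1$ and $0$ which restrict to $\xi_+$ and $\eta_+$ on $L^+$, and hence on all of $P\cap B^+$. Because of their weights, their expansions in the other chart have the form $\xi_-^{-1}f(\eta_-)$ and $g(\eta_-)$.

The series $f$ and $g$ can be read off at any point of $P\cap B^+\cap B^-$, so they do not depend on $P$. They therefore converge on all of $B^-$, and over $B^+\cap B^-$ we have $\eta_+=g(\eta_-)$ and $\xi_+\xi_-=f(\eta_-)$.

The valuation $\val_q$ is the spectral valuation of $\cF_k(\{q\})$, so it is the same in both charts. Thus $\val_q(g(\eta_-)/\eta_-)=0$ for all $q$ off the eigenline. By Lemma \ref{lem-rigid}(a) this ratio is constant, and we rescale it to $1$. Writing $f=\sum c_n\eta^n$, we also have
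$$\min_n(\val c_n+nu)=a+b=k\min(0,u)\qquad\text{for all }u\neq0.$$
The range $u>0$ gives $c_n=0$ for $n<0$ and $\val c_0=0$. The range $u<0$ gives $c_n=0$ for $n>k$ and $\val c_k=0$.
\end{proof}

\subsection{Higher multiplicity}
Let $\varpi:\widetilde M\to M_1$ be the connected $k$-fold cover.

\begin{lemma}\label{lem-cover}
For compact $K\subset M_1$ there are homomorphisms of unital algebras
$$\tau:SH^0_{M_1}(K)_{k\bZ}\otimes\Lambda\to SH^0_{\widetilde M}(\varpi^{-1}(K))\otimes\Lambda$$
which commute with restriction.
\end{lemma}
\begin{proof}
Pull back the Liouville structure and all Floer data. An orbit with weight in $k\bZ$ has $k$ lifts, and we send it to their sum, identifying orientation lines by $d\varpi$.

The differential, the continuation maps and their homotopies, the product and the unit all count maps from a sphere with one output puncture and at most two input punctures. The fundamental group of such a domain is generated by the input loops. So if the inputs have weights in $k\bZ$, a solution has exactly $k$ lifts, one ending on each lift of its output. Every solution upstairs arises in this way. Lifting changes neither the energy nor the linearized operator, so it preserves regularity and signs. Hence $\tau$ commutes with all of these operations on the chain level, and it extends to the completed telescopes.
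\end{proof}

\begin{proposition}\label{prop-wall}
The charts of $\cF_k$ can be rescaled so that $\eta_+=\eta_-=\eta$ and $\xi_+\xi_-=(1+\eta)^k$. In particular, $\cF_k\simeq\cO_k$ over $B_k\setminus\{0\}$, compatibly with weights.
\end{proposition}
\begin{proof}
For $k=1$, replace $\eta$ by $c_1\eta/c_0$ and $\xi_-$ by $\xi_-/c_0$ in Proposition \ref{prop-poly}. Denote the resulting coordinates for $\cF_1$ by $x_1,y_1,z_1$, so that $x_1y_1=1+z_1$.

For general $k$, the composite $\widetilde M\to M_1\to B_1$ is a nodal fibration with connected fibers and with $k$ critical points on its singular fiber. Its lattice of integral covectors is spanned by $k\,da$ and $du$. Thus $(a,b,u)\mapsto(ka,kb,u)$ identifies its base with $B_k$. By Theorem \ref{thm-geom}(b), we may identify it with $\pi_k$ outside a small closed disc $N$ around the node.

Lemma \ref{lem-cover} now gives sections $\tau(x_1^k)$ and $\tau(z_1)$ of $\cF_k$ over $B^+\setminus N$, and a section $\tau(y_1^k)$ over $B^-\setminus N$. At a point $q\in B^+\setminus N$, the source of $\tau$ is the affinoid algebra of convergent series in $x_1^{\pm k}$ and $z_1^{\pm1}$, so $\tau$ does not decrease $\val_q$. Applying this to $x_1^k$ and its inverse gives $\val_q\tau(x_1^k)=a(q)$, in the coordinates of $B_k$. In the same way, $\val_q\tau(z_1)=u(q)$, and $\val_q\tau(y_1^k)=b(q)$ on $B^-\setminus N$.

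The sets $B^\pm\setminus N$ are wide. By Lemma \ref{lem-rigid}(a), the sections $\tau(x_1^k)$, $\tau(y_1^k)$, $\tau(z_1)$ are constant multiples of $\xi_+$, $\xi_-$, $\eta$, with constants of valuation $0$. Rescale these constants to $1$ and apply $\tau$ to $x_1^ky_1^k=(1+z_1)^k$. This identifies the polynomial of Proposition \ref{prop-poly} with $(1+\eta)^k$.

The two charts of $\cF_k$ are now glued by the same formulas as the charts $(x,z)$ and $(y,z)$ of $\cO_k$, which gives the last assertion.
\end{proof}

\subsection{Extension over the node}
\begin{proof}[Proof of Theorem \ref{thm-local}]
Let $P$ be a nodal polygon, and let $G$ be the algebra of sections over $P\setminus\{0\}$ of the two sheaves just identified. The sets $P\cap B^+$ and $P\cap B^-$ meet, and a section is a single series on each. So an element of $G$ is determined by its restriction to either one of $L^+$ and $L^-$.

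Let $G_{\geq0}$ consist of the sections whose restriction to $L^+$ has weights $\geq0$. Let $G_{<0}$ consist of those whose restriction to $L^-$ has weights $<0$. By Proposition \ref{prop-one-sided}, restriction maps $\cF_k(P)_{\geq0}$ bijectively onto $G_{\geq0}$, and $\cF_k(P)_{<0}$ bijectively onto $G_{<0}$. These two subspaces meet only in $0$, as one sees on $L^+$. So restriction is an algebra isomorphism from $\cF_k(P)$ onto $G_{\geq0}\oplus G_{<0}$. By Proposition \ref{prop-B}, the same holds for $\cO_k(P)$.

We obtain $\cF_k(P)\simeq\cO_k(P)$. By construction this commutes with restriction to polygons avoiding the node, and hence with restriction to smaller nodal polygons. Both presheaves are sheaves, so the isomorphism extends to all admissible polygons.
\end{proof}

\section{Construction of the mirror}\label{s-mirror}

\subsection{Reduction to the local models}
Fix $\cR$. Let $\epsilon>0$ be so small that the closed $\epsilon$-neighborhoods of the rays are disjoint and any two nodes are more than $2\epsilon$ apart. Let $W$ be the complement of these neighborhoods. It is wide. For a ray $l$, let $V_l$ be the union of $W$ and the neighborhood of $l$, and let $\cR_l$ be the diagram consisting of $l$ alone.

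Let $n_1,\dots,n_r$ be the nodes on $l$ in order, with multiplicities $k_1,\dots,k_r$. Consider the half-lines which start at $n_{j-1}$ and at $n_{j+1}$, when these nodes exist, and point away from $n_j$. Let $V_{l,j}\subset B_{\cR_l}$ be the complement of their closed $\epsilon$-neighborhoods. The sets $V_{l,j}$ cover $B_{\cR_l}$, and $V_{l,j}$ is an open subset of $B_{k_j}$ in a natural way.

\begin{proposition}\label{prop-models}
$B_\cR$ is tame, and there are isomorphisms of sheaves
$$\cF_\cR|_W\simeq\cO_0|_W,\qquad\cF_\cR|_{V_l}\simeq\cF_{\cR_l}|_{V_l},\qquad\cF_{\cR_l}|_{V_{l,j}}\simeq\cO_{k_j}|_{V_{l,j}}.$$
\end{proposition}
\begin{proof}
In $\cR_l$, reverse the cuts of $n_1,\dots,n_{j-1}$ and then delete all nodes except $n_j$. Corollaries \ref{cor-loc} and \ref{cor-tame} and Theorem \ref{thm-local} give the third isomorphism and show that $V_{l,j}$ is tame. So $B_{\cR_l}$ is tame by Lemma \ref{lem-tame}. Now apply Corollary \ref{cor-loc} to $\cR$, deleting either all the rays or all the rays except $l$. This gives the other two isomorphisms, and shows that $B_\cR$ is covered by tame open sets.
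\end{proof}

\begin{definition}
An admissible convex polygon in $B_\cR$ is \emph{modeled} if it has a neighborhood with a nodal integral affine embedding into some $B_k$, $k\geq0$, under which $\cF_\cR$ is isomorphic to $\cO_k$.
\end{definition}

By Proposition \ref{prop-models}, the interiors of the modeled polygons cover $B_\cR$. A convex subpolygon of a modeled polygon is modeled.

\subsection{Gluing}
For a modeled polygon $P$ put $Y_P=\Sp\cF_\cR(P)$. A model identifies $Y_P$ with $p_k^{-1}(P)$, where $p_0=\trop$, and so gives a continuous map $p_P:Y_P\to P$. For convex $Q\subset P$, the restriction map identifies $Y_Q$ with the affinoid subdomain $p_P^{-1}(Q)$. In particular, the fiber over a regular point $q$ is the image of $Y_{\{q\}}$, and the fiber over the node is what remains. So $p_P$ is independent of the model, and it restricts to $p_Q$.

Let $P$ and $P'$ be modeled. Both $p_P^{-1}(P\cap P')$ and $p_{P'}^{-1}(P\cap P')$ are admissibly covered by the $Y_Q$ with $Q\subset P\cap P'$ convex. In both, $Y_Q\cap Y_{Q'}$ is covered by the $Y_{Q''}$ with $Q''\subset Q\cap Q'$. The identity maps of the $Y_Q$ therefore glue to an isomorphism between these two admissible opens. The cocycle condition holds because it holds on each $Y_Q$.

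By \cite[Section 5.3, Proposition 5]{Bo}, the $Y_P$ glue to a rigid analytic space $\cY_\cR$, which they cover admissibly. The maps $p_P$ glue to a map $p_\cR:\cY_\cR\to B_\cR$ with $p_\cR^{-1}(P)=Y_P$.

Admissibility can be checked on each $Y_P$, so $p_\cR$ is continuous, and it is Stein because every point has a modeled neighborhood. The sheaves $(p_\cR)_*\cO$ and $\cF_\cR$ agree on modeled polygons by construction, and hence everywhere. No choices were made: $(\cY_\cR,p_\cR)$ depends only on the nodal affine surface $B_\cR$ and the sheaf $\cF_\cR$.

\subsection{The volume form}
Each $\cF_\cR(P)$, with $P$ modeled, is a normal domain, since $Y_k$ is normal and $\cO_k(P)$ embeds in an algebra of convergent Laurent series. So the smooth locus of each $Y_P$, and hence of $\cY_\cR$, is connected. The identity theorem therefore applies to forms on it \cite[Section 2]{Co}.

\begin{definition}
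Let $V\subset B_\cR$ be open. A volume form on the smooth locus over $V$ is \emph{standard} if each regular point of $V$ has an orientation preserving chart around it in which the form is $\Omega_0$.
\end{definition}

\begin{lemma}\label{lem-standard}
A standard form equals $\Omega_0$ in every wide, orientation preserving chart.
\end{lemma}
\begin{proof}
Write the form as $\varphi\,\Omega_0$ in the given chart, where $\varphi$ is a single Laurent series. Near any point, two orientation preserving charts differ by an element of $SL(2,\bZ)\ltimes\bR^2$, whose monomial action preserves $\Omega_0$, and an automorphism of $\cO_0$. By Lemma \ref{lem-form}, $\varphi$ has constant term $1$ and $\val_q\varphi=0$ everywhere. By Lemma \ref{lem-rigid}(a), $\varphi=1$.
\end{proof}

\begin{proposition}\label{prop-form}
There is exactly one standard form $\Omega_\cR$ on $\cY_\cR$.
\end{proposition}
\begin{proof}
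Two standard forms agree over $W$ by Lemma \ref{lem-standard}, and hence everywhere.

For existence, first consider $\cR_l$. Over $V_{l,j}$, one of the forms $\pm\Omega_{k_j}$ is standard, the sign depending on the orientation. The overlap $V_{l,j}\cap V_{l,j+1}$ is the complement of thin neighborhoods of two opposite half-lines. It lies in the chart $B^-$ of $n_j$ and is wide, so the two forms agree there by Lemma \ref{lem-standard}. For $i<j$, the overlap $V_{l,i}\cap V_{l,j}$ lies in every $V_{l,m}$ with $i\leq m\leq j$. The forms therefore glue to a standard form for $\cR_l$.

By Proposition \ref{prop-models}, we get a standard form for $\cR$ over each $V_l$. For $l\neq l'$ we have $V_l\cap V_{l'}=W$, which carries a wide chart, so these forms glue as well. If there are no rays, we take $\Omega_0$.
\end{proof}

\subsection{Changing the fibration}
\begin{lemma}\label{lem-transport}
Let $M_i\to B_i$, $i=1,2$, be two of our fibrations, with both bases identified with $\bR^2$. Let $\phi:M_1\to M_2$ be a symplectomorphism which is an isomorphism of fibrations outside a compact set $N$. Suppose that $N$ is disjoint from the set $W$ of the first fibration. Suppose also that $N$ lies in the interior of a disjoint union of polygons $P_1,\dots,P_s$, each modeled for both fibrations. Then $\phi$ induces an isomorphism of the mirrors which respects the volume forms, and which respects the fibrations outside $N$.
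\end{lemma}
\begin{proof}
Consider the polygons $P_j$ together with all modeled polygons disjoint from $N$. For each of these, $\phi$ matches the two preimages, and so identifies the two algebras, compatibly with restriction. The interiors of these polygons cover the base, so the corresponding affinoids cover each mirror admissibly. The intersection of two distinct members of the family is covered by members disjoint from $N$. Hence the isomorphisms of affinoids glue, and so do their inverses.

The map $\phi$ carries a wide, orientation preserving chart over $W$ to another such chart. By Lemma \ref{lem-standard}, the volume forms correspond over $W$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We have constructed $\cY_\cR$, $p_\cR$ and the isomorphism of sheaves. Items (1) and (2) follow from the identification of $p_\cR$ with $p_k$ over modeled polygons. Item (3) is Proposition \ref{prop-form}.

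For (4), recall that a branch move only changes the presentation of the oriented nodal affine base. The triple $(\cY_\cR,p_\cR,\Omega_\cR)$ was defined without reference to a presentation, so the claim holds if both diagrams are given the same fibration.

It remains to see that the choice of models near the singular fibers does not matter. Theorem \ref{thm-geom}(b) and Lemma \ref{lem-transport} give an isomorphism $\theta$ between the mirrors for two choices. It respects the volume forms, and it respects the fibrations outside a small neighborhood $N$ of the nodes. Over a modeled nodal polygon $P$ whose interior contains a component of $N$, view $\theta$ as an automorphism of $p_k^{-1}(P)$. On $\inte P\cap B^+$, the series $\theta^*x/x$ and $\theta^*z/z$ satisfy $\val_q=0$ for $q\notin N$. The convex hull of these points contains $\inte P\cap B^+$. By Lemma \ref{lem-rigid}(a), $\theta$ preserves $\val x$ and $\val z$ over that whole set, and so commutes with $p_k$ there. The same holds over $B^-$, and for $\theta^{-1}$. Hence $\theta$ also preserves the fiber over the node.

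For (5), we may assume that $\cR_2$ is obtained by moving a node of $\cR_1$ forward along its ray. In the coordinates of that node, it sweeps out a segment $\{u=0,\ 0\leq a\leq s\}$, and its coordinates after the slide are $(a-s,b+s,u)$. For small $\delta>0$, the set
$$P=\{|u|\leq\delta,\ a\geq-\delta,\ b\geq-s-\delta\}$$
is a nodal polygon for both affine structures. The segment meets no other node and no other ray. So for small $\delta$ and $\epsilon$, the polygon $P$ lies in $V_l\cap V_{l,j}$ for both diagrams, and it is modeled for both. Take $P$ together with small polygons around the other nodes. Theorem \ref{thm-geom}(b), applied with a sufficiently small $N$, and Lemma \ref{lem-transport} give the required isomorphism.

For (6), exhaust $B_\cR$ by admissible polygons $P_1\subset\inte P_2\subset\cdots$. Their preimages form a compact exhaustion of $M_\cR$ and an admissible cover of $\cY_\cR$. Hence
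$$SH^0_{M_\cR}(M_\cR;\Lambda)=\varprojlim\cF_\cR(P_i)=\varprojlim\cO(p_\cR^{-1}(P_i))=\cO(\cY_\cR).\qedhere$$
\end{proof}

\begin{remark}
We have determined the charts given by locality only up to rescaling. The leading order analysis of \cite{GV2} addresses these constants as well. They play no role in Theorems \ref{thm-main} and \ref{thm-local}.
\end{remark}

\end{document}
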